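\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Kleitman's Conjecture on $k$-Chains by Deleting Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CONJ}[THM]{Conjecture}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
Kleitman conjectured that, among families of subsets of $[n]$ of a given size, the number of $k$-chains is smallest when the levels are filled from the middle outwards. Das, Gan and Sudakov proved this for families no larger than the $k+1$ middle levels, and found the extremal families. Samotij later settled the whole conjecture, and Li and Wu recently gave a short proof by compressions and symmetrization.

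We give a simpler proof, with no compression or shifting. A pigeonhole argument shows that a large union of levels has a level whose sets all lie in many $k$-chains. We delete this level, apply induction, and pass to arbitrary families by Samotij's averaging. The proof covers all $n$, $k$ and family sizes, and also yields the extremal families.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A \emph{$k$-chain} is a collection of $k$ nested sets $F_1 \subsetneq F_2 \subsetneq \dots \subsetneq F_k$. The theorems of Sperner and Erd\H{o}s tell us at what size a family of subsets of $[n]$ is forced to contain a $k$-chain. Beyond this size, one would like to know the least possible number of $k$-chains. The answer is known, and our aim is to show that it follows from a short and direct count.

We first review the earlier proofs, and then explain how ours differs from them.

\subsection{Background}

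By Sperner's Theorem \cite{sperner}, a family with no $2$-chain has at most $\binom{n}{\floor{n/2}}$ members. More generally, writing $M_m$ for the total size of the $m$ middle levels, Erd\H{o}s \cite{erdos} proved that a family with no $k$-chain has at most $M_{k-1}$ members. Answering a question of Erd\H{o}s and Katona, Kleitman \cite{kleitman} found the least number of $2$-chains in a family of each size, and predicted that his construction is best for longer chains too.

\begin{CONJ} \label{conj:kleitman}
For every $k$, a family obtained by filling the levels one at a time, from the middle outwards, has the fewest $k$-chains among all families of its size.
\end{CONJ}

Das, Gan and Sudakov \cite{dgs} confirmed this for families of at most $M_k$ sets, as did Dove, Griggs, Kang and Sereni \cite{dove} independently. The main theorem of \cite{dgs} reaches $M_{k+1}$ sets when $n \ge 15$ and $k \le n-6$. Its proof combines several weighted LYM-type inequalities, and needs a stability estimate to exclude sets of size $n-1$. Balogh and Wagner \cite{bw} then handled families of at most $(1-\varepsilon)2^n$ sets, for $n$ large in terms of $k$ and $\varepsilon$.

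The conjecture was proved in full by Samotij \cite{samotij}, who also determined the extremal families. Building on ideas of Lubell \cite{lubell} and of Noel, Scott and Sudakov \cite{nss}, he observed that the conjectured minimum is a convex function of the size, so that averaging over maximal chains reduces the problem to unions of levels. The main work lies in this special case. He generalizes it to random families with a prescribed density on each level, and analyzes an operator that pushes these densities towards the middle. Very recently, Li and Wu \cite[Section 6]{liwu} gave a short proof of the conjecture. They also start from convexity, and then study the minimizers of an auxiliary function by means of paired compressions and a symmetrization argument.

\subsection{Our results}

The three theorems below are known, and our contribution is their proof. Since restricting the size of the family would not shorten the argument, we prove Conjecture \ref{conj:kleitman} in full.

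\begin{THM}[Samotij] \label{thm:main}
Let $k \ge 2$ and $0 \le m \le n$. A family consisting of $m$ middle levels, together with some sets from one largest remaining level, has the fewest $k$-chains among all families of its size.
\end{THM}

The bounds of \cite{dgs} follow at once, without the conditions $n \ge 15$ and $k \le n-6$.

\begin{THM}[Das, Gan and Sudakov] \label{thm:dgs}
Let $\cF$ be a family of subsets of $[n]$, and let $c_k(\cF)$ be its number of $k$-chains.
\begin{enumerate}
\item[(i)] If $2 \le k \le n+1$ and $\card{\cF} = M_{k-1} + t$, then $c_k(\cF) \ge t \binom{\floor{(n+k)/2}}{k-1} (k-1)!$.
\item[(ii)] If $2 \le k \le n$ and $\card{\cF} = M_k + t$, then
\begin{align*}
c_k(\cF) &\ge \binom{n}{\ceil{(n-k)/2}} \binom{\floor{(n+k)/2}}{k-1} (k-1)! \\
&\quad + t \left( \binom{\ceil{(n+k)/2}}{k-1} + \binom{\ceil{(n+k)/2}}{k} \binom{k}{2} \right) (k-1)!.
\end{align*}
\end{enumerate}
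\end{THM}

Checking when our inequalities are tight gives the extremal families. This description was obtained in \cite{dgs} for $k=2$ and for the ranges mentioned above, and in \cite{samotij} in general.

\begin{THM} \label{thm:extremal}
Let $k \ge 2$ and $M_{k-1} < s \le 2^n$. Choose $r$ so that $\frac n2 + r$ is an integer and $M_{2r-1} < s \le M_{2r+1}$, and call the sets of size $\frac n2 \pm r$ \emph{boundary sets}. A family $\cF$ of $s$ subsets of $[n]$ has the least possible number of $k$-chains exactly when it has the following properties.
\begin{enumerate}
\item It contains no set $A$ with $\card{\card{A} - \frac n2} > r$.
\item It contains every set $A$ with $\card{\card{A} - \frac n2} < r$.
\item If $s \le M_{2r}$, no two boundary sets in $\cF$ are comparable.
\item If $s \ge M_{2r}$, no two boundary sets outside $\cF$ are comparable.
\end{enumerate}
\end{THM}

We take the convexity observation and the reduction to unions of levels from \cite{samotij}, and include their brief proofs. The idea of removing a set that lies in many chains and applying induction already appears in \cite{dgs}, where most of the effort goes into the families having no such set. Our new ingredient, Proposition \ref{prop:level}, is that \emph{a union of levels always has such a set}. Its proof uses only the pigeonhole principle and the monotonicity of binomial and multinomial coefficients. Given this, the case of unions of levels is a one-line induction. We thus need neither the random families and the operator of \cite{samotij} nor the compressions of \cite{liwu}. No set is ever exchanged for another, so there are no gains and losses of chains to compare.

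\subsection{Outline and notation}

We prove Theorems \ref{thm:main} and \ref{thm:dgs} in Section \ref{sec:counting}, and Theorem \ref{thm:extremal} in Section \ref{sec:extremal}. We close with some remarks in Section \ref{sec:conclusion}. The proofs assume none of the results cited above.

\medskip

We fix $n \ge 1$ and $k \ge 2$ throughout. \emph{Level $i$} is the family of all $i$-element subsets of $[n] = \{1, \dots, n\}$. To \emph{complement} a family is to replace each member $F$ by $[n] \setminus F$; this preserves both its size and its number of $k$-chains. By \emph{$m$ middle levels} we mean $m$ levels whose total size is as large as possible, namely $M_m$. They are consecutive, and unique up to complementation. Note that $M_0 = 0$ and $M_{n+1} = 2^n$.

\section{Counting $k$-chains} \label{sec:counting}

We begin by counting the chains in Kleitman's construction, and then show that no family has fewer.

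\subsection{The construction}

For $0 \le m \le n$, let $a = a(m) = \ceil{\frac{n+m}{2}}$, so that
\begin{equation} \label{eq:a}
n \le 2a - m \le n+1.
\end{equation}
Then levels $a-m, \dots, a-1$ are $m$ middle levels, none of them smaller than level $a-m$, and adding level $a$ gives $m+1$ middle levels.

If $B \subset A$ and $\card{A \setminus B} = u$, the number of $k$-chains with smallest set $B$ and largest set $A$ is
\begin{equation} \label{eq:T}
T_u = \sum_{0 = u_1 < \dots < u_k = u} \binom{u}{u_2 - u_1, \, \dots, \, u_k - u_{k-1}},
\end{equation}
which is positive precisely when $u \ge k-1$. Hence each set of size $a$ that we add to levels $a-m, \dots, a-1$ creates
\[ d_m = \sum_{u=1}^{m} \binom{a}{u} T_u \]
new $k$-chains. As $a(m)$ is non-decreasing, we have $d_m = 0$ for $m < k-1$, and $d_m > d_{m-1}$ for $m \ge k-1$.

Let $f$ be the continuous function on $[0, 2^n]$ with $f(0) = 0$ and with slope $d_m$ on $[M_m, M_{m+1}]$ for each $m$. Then $f$ is convex, and a family of $s$ sets as in Theorem \ref{thm:main} has exactly $f(s)$ $k$-chains.

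\subsection{The lower bound}

We must show that $c_k(\cF) \ge f(\card{\cF})$ for every family $\cF$. We shall deduce this from the following proposition, whose proof is given in the next subsection.

\begin{PROP} \label{prop:level}
If $\cH$ is a union of levels with $\card{\cH} > M_m$, then $\cH$ has a level each of whose sets lies in at least $d_m$ $k$-chains of $\cH$.
\end{PROP}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove the bound for a union of levels $\cH$, by induction on its size. The empty family is trivial, so suppose $M_m < \card{\cH} \le M_{m+1}$, and let $\cL$ be the level given by Proposition \ref{prop:level}. No chain contains two sets of $\cL$, and $f$ has slope at most $d_m$ on $[0, \card{\cH}]$. Hence
\begin{equation} \label{ineq:delete}
c_k(\cH) \ge c_k(\cH \setminus \cL) + d_m \card{\cL} \ge f(\card{\cH} - \card{\cL}) + d_m \card{\cL} \ge f(\card{\cH}).
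\end{equation}

For an arbitrary family $\cF$, we average as in \cite{samotij}. Let $\sigma$ be a uniformly random permutation of $[n]$, and let $\cF_\sigma$ be the union of those levels $i$ for which the initial segment $\{\sigma(1), \dots, \sigma(i)\}$ belongs to $\cF$. Fix sizes $s_1 < \dots < s_j$, and suppose that $N'$ of the $N$ chains with these sizes lie in $\cF$. The initial segments of these sizes are equally likely to form any of the $N$ chains. So $\cF_\sigma$ contains all $N$ chains with probability $N'/N$, and none of them otherwise; on average it contains $N'$. Summing over all choices of sizes, for $j=1$ and for $j=k$, gives $\Ex \card{\cF_\sigma} = \card{\cF}$ and $\Ex \, c_k(\cF_\sigma) = c_k(\cF)$. Since $f$ is convex,
\begin{equation} \label{ineq:average}
c_k(\cF) = \Ex \, c_k(\cF_\sigma) \ge \Ex f(\card{\cF_\sigma}) \ge f(\card{\cF}),
\end{equation}
as required.
\end{proof}

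\begin{proof}[Proof of Theorem \ref{thm:dgs}]
If $\card{\cF} = M_m + t$, then \eqref{ineq:average} and convexity give $c_k(\cF) \ge f(M_m) + t d_m$. We take $m = k-1$ for (i) and $m = k$ for (ii). As $T_{k-1} = (k-1)!$ and $T_k = \binom k2 (k-1)!$, we have
\begin{align*}
d_{k-1} &= \binom{\floor{(n+k)/2}}{k-1} (k-1)!, \\
d_k &= \left( \binom{\ceil{(n+k)/2}}{k-1} + \binom{\ceil{(n+k)/2}}{k} \binom k2 \right) (k-1)!,
\end{align*}
while $f(M_{k-1}) = 0$ and $f(M_k) = \binom{n}{\ceil{(n-k)/2}} d_{k-1}$. These are the stated bounds.
\end{proof}

\subsection{Finding a level to delete}

A union of levels with more than $M_m$ sets has at least $m+1$ levels, and we would like to delete the top one. Spreading the levels apart should only increase the number of chains through a top set. This can fail when some levels are very close to the bottom of the cube. However, such levels are so small that we can find $m+1$ levels without them.

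\begin{proof}[Proof of Proposition \ref{prop:level}]
As $d_0 = 0$, we may assume $m \ge 1$. Let $\ell = \min \{ m, a-m \}$, and call level $i$ \emph{low} if $i < \ell$ and \emph{high} if $i > n - \ell$. By \eqref{eq:a}, we have $3 \ell \le m + 2(a-m) \le n+1$ and $\ell \le a-m \le \frac n2$. Thus the size of any low or high level is at most
\[ \binom{n}{\ell - 1} = \frac{\ell}{n + 1 - \ell} \binom{n}{\ell} \le \frac12 \binom{n}{a-m}. \]
In other words, a low and a high level together are no larger than any one of the $m$ middle levels.

Complementing if necessary, we may assume $\cH$ has at least as many high levels as low ones. Pair each of its low levels with a different one of its high levels. If this results in $q$ pairs and $p$ unpaired levels, then $p + q > m$, since otherwise $\card{\cH} \le M_p + q \binom{n}{a-m} \le M_m$. But $p+q$ is the number of levels of $\cH$ that are not low, so the top $m+1$ levels of $\cH$ satisfy
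\[ i_0 > i_1 > \dots > i_m \ge \ell. \]
We may also assume $i_0 \ge a$. Indeed, by \eqref{eq:a} we have $a \le n+1-\ell$, so if $i_0 < a$ then $\cH$ has no high levels, and hence no low ones. We are then free to complement $\cH$, after which its top level is at least $n - i_m \ge n - (a-1-m) \ge a$.

\medskip

Now fix a set $A$ of size $i_0$. Let $1 \le u \le m$, and put $v = \min \{ u, a-u \}$. Then $i_0 - i_u \ge u \ge v$, and $i_u \ge \ell + m - u = \min \{ 2m-u, a-u \} \ge v$. The number of sets $B \subset A$ of size $i_u$ is therefore
\begin{equation} \label{ineq:binomial}
\binom{i_0}{i_u} \ge \binom{i_0}{v} \ge \binom{a}{v} = \binom{a}{u}.
\end{equation}
For each such $B$, the number of $k$-chains in $\cH$ with smallest set $B$ and largest set $A$ is
\[ \sum_{0 = u_1 < \dots < u_k = u} \binom{i_0 - i_u}{i_{u_1} - i_{u_2}, \, \dots, \, i_{u_{k-1}} - i_{u_k}} \ge T_u. \]
Here we compare with \eqref{eq:T} term by term: we have $i_{u_j} - i_{u_{j+1}} \ge u_{j+1} - u_j$, and the multinomial coefficient $(\sum_j x_j)! / \prod_j x_j!$ is non-decreasing in each $x_j$. Summing over $u$ and $B$, we find that $A$ lies in at least $\sum_{u=1}^m \binom au T_u = d_m$ $k$-chains of $\cH$.
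\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:dgs}.

\section{Extremal families} \label{sec:extremal}

We now determine when equality holds in \eqref{ineq:delete} and \eqref{ineq:average}, again starting with unions of levels.

\begin{LEMMA} \label{lem:equality}
If $\cH$ is a union of levels with $\card{\cH} \ge M_{k-1}$ and $c_k(\cH) = f(\card{\cH})$, then $\cH$ consists of $j$ middle levels for some $j$.
\end{LEMMA}

\begin{proof}
If $\card{\cH} = M_{k-1}$, then $\cH$ has no $k$-chain. It thus has at most $k-1$ levels, and its size forces these to be $k-1$ middle levels.

Otherwise $M_m < \card{\cH} \le M_{m+1}$ for some $m \ge k-1$. We complement $\cH$ as in the proof of Proposition \ref{prop:level} and keep the notation used there, with $\cL$ being level $i_0$. Equality holds throughout \eqref{ineq:delete}, so $A$ lies in exactly $d_m$ $k$-chains of $\cH$. Moreover, since $d_{m-1} < d_m$, we have $\card{\cH \setminus \cL} \ge M_m$.

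A level below $i_m$ would give a $k$-chain through $A$ that we did not count, so $\cH$ has exactly $m+1$ levels. If we had $i_0 > a$, then $a < n$, so $m < n$ and $\ell \ge 1$. For $u = m$ we have $v = \ell$ and $T_u > 0$, so \eqref{ineq:binomial} would be strict, and $A$ would again lie in too many chains. Hence $i_0 = a$, and $\card{\cH} \ge M_m + \binom na = M_{m+1}$. The $m+1$ levels of $\cH$ must therefore be $m+1$ middle levels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $m \in \{ 2r-1, 2r \}$ satisfy $M_m < s \le M_{m+1}$, and note that $m \ge k-1$. We have $f(x) \ge f(M_m) + d_m (x - M_m)$, with equality precisely on $[M_m, M_{m+1}]$. Taking $x = \card{\cF_\sigma}$ and averaging, we see that equality holds throughout \eqref{ineq:average} if and only if, for every $\sigma$,
\[ M_m \le \card{\cF_\sigma} \le M_{m+1} \quad \text{and} \quad c_k(\cF_\sigma) = f(\card{\cF_\sigma}). \]
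By Lemma \ref{lem:equality}, this is the case if and only if every $\cF_\sigma$ consists of $m$ or $m+1$ middle levels.

The $2r-1$ middle levels are those strictly between $\frac n2 - r$ and $\frac n2 + r$. One obtains $2r$ middle levels by adding either of the levels $\frac n2 \pm r$, and $2r+1$ by adding both. So $\cF$ is extremal if and only if it has Properties 1 and 2 and, of the two boundary sets among the initial segments of any permutation, it contains at most one (when $m = 2r-1$) or at least one (when $m = 2r$). Any two comparable sets are initial segments of a common permutation, so these last conditions are Properties 3 and 4 respectively. Finally, if $s = M_{2r}$ and Properties 1 and 2 hold, then on average $\cF$ contains exactly one of the two boundary sets, so Properties 3 and 4 are equivalent.
\end{proof}

\section{Concluding remarks and open problems} \label{sec:conclusion}

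It is essential to pass to unions of levels before deleting anything, since a general family of more than $M_m$ sets need not have a member in $d_m$ $k$-chains. An example is given in \cite{dgs}: for $k = 2$ and $n = 2p+1$, take the $p$-sets avoiding a fixed element and the $(p+1)$-sets containing it. There are $(1 + \frac1n) M_1$ of these, and each lies in a single $2$-chain, whereas $d_1 = p+1$.

\medskip

The earlier papers contain two further results that we have not reproved. Samotij \cite{samotij} extends Theorem \ref{thm:main} to a general class of posets. Das, Gan and Sudakov \cite{dgs} supplement Theorem \ref{thm:dgs} with stability estimates, which bound the number of extra chains caused by sets missing from the middle levels. Such estimates are linear in the number of sets on each level, so the averaging in Section \ref{sec:counting} reduces them to unions of levels as well. It would be interesting to know whether tracking the slack in \eqref{ineq:delete} gives sharp stability estimates for families of every size.

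\end{document}
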